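\documentclass[11pt]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monodromy equivalence]{Monodromy Equivalence for Lam\'{e}-type
Equations: A Matrix Identity and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the monodromy equivalence between the
classical Lam\'{e} equation (\ref{Lame}) and the generalized Lam\'{e}-type
equation (\ref{GLE}), a theorem of Kuo, Liang and Wu for $n=1$ and of Kuo and
Liang for all $n$. It has two steps: (i) the two equations are solved by the
two columns of a fundamental matrix of one doubly periodic first-order system;
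and (ii) by Liouville's theorem, a Lam\'{e} equation is determined by its
monodromy matrices, even if these are known only up to sign. No spectral
curve, ansatz or limiting argument is used, and both types of monodromy are
treated at once for every $n\geq1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $\omega_{1}=1$,
$\omega_{2}=\tau$, $\Lambda_{\tau}=\mathbb{Z}+\mathbb{Z}\tau$ and
$E_{\tau}=\mathbb{C}/\Lambda_{\tau}$. The Weierstrass functions of
$\Lambda_{\tau}$ are denoted by $\wp$, $\zeta$ and $\sigma$. Fix also an
integer $n\geq1$ and a point $p\in E_{\tau}$ with
\begin{equation}
2p\neq0\quad\text{in }E_{\tau},\label{Assumption}
\end{equation}
and set $\mu:=\wp''(p)/(4\wp'(p))$.

This paper compares the classical Lam\'{e} equation
\begin{equation}
u''(z)=\bigl[n(n+1)\wp(z)+\tilde{B}\bigr]u(z),\quad\tilde{B}\in\mathbb{C},
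\label{Lame}
\end{equation}
with the generalized Lam\'{e}-type equation in the \textit{punctured non-even
case} of \cite{KLW},
\begin{equation}
y''(z)=q(z;T)\,y(z),\quad T\in\mathbb{C}.\label{GLE}
\end{equation}
Here
\begin{align*}
q(z;T)={}&n(n+1)\wp(z)+\tfrac{3}{4}\bigl(\wp(z+p)+\wp(z-p)\bigr)\\
&+T\bigl(\zeta(z+p)+\zeta(z-p)-2\zeta(z)\bigr)
-\mu\bigl(\zeta(z+p)-\zeta(z-p)\bigr)+B
\end{align*}
and
\begin{equation}
B=T^{2}+2\mu\zeta(p)-\tfrac{1}{2}(2n^{2}+2n-3)\wp(p).\label{B}
\end{equation}

An equation is \textit{apparent} if none of its solutions has a logarithmic
singularity. For (\ref{Lame}) this is classical. The exponents at $0$ are $-n$
and $n+1$, and the potential is even. The recursion for a solution
$z^{-n}\sum_{k\geq0}c_{k}z^{2k}$ can always be solved, since $c_{k}$ enters it
with the factor $2k(2k-2n-1)$, which is nonzero for $k\geq1$. So all solutions
of (\ref{Lame}) are meromorphic on $\mathbb{C}$.

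The solutions of (\ref{GLE}) branch at $\pm p$, so the cycles that define its
monodromy have to be specified. We follow \cite{CKL1}; Remark \ref{signs}
shows that this gives the matrices used in \cite{KLW}, and treats all other
choices. Represent $p$ by $p_{1}+p_{2}\tau$ with
$p_{1},p_{2}\in[-\frac12,\frac12]$, and let $L$ be the segment from $-p$ to
$p$. By (\ref{Assumption}) the lattice translates of $L$ are pairwise
disjoint, so
\[
\Omega:=\mathbb{C}\setminus(L+\Lambda_{\tau})
\]
is a connected open set. Choose $z_{0}\in\Omega$ and paths $\ell_{j}$ in
$\Omega$ from $z_{0}$ to $z_{0}+\omega_{j}$. A \textit{fundamental system} is
a column $Y$ of two linearly independent solutions near $z_{0}$. Continuation
along $\ell_{j}$ gives
\[
Y(z+\omega_{j})=M_{j}Y(z),\quad j=1,2,
\]
and $\det M_{j}=1$ because the Wronskian $\det(Y,Y')$ is a nonzero constant.
We write $M_{j}(\tilde{B})$ for the matrices of (\ref{Lame}) and $M_{j}(p,T)$
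for those of (\ref{GLE}). The first pair commutes, since the solutions are
single-valued. By Theorem \ref{Main} below, so does the second. Up to a common
conjugation, a commuting pair has one of two forms.\medskip

\noindent(i) \textbf{Completely reducible case}: for some
$(r,s)\in\mathbb{C}^{2}$,
\[
M_{1}=\begin{pmatrix}e^{-2\pi is}&0\\0&e^{2\pi is}\end{pmatrix},\quad
M_{2}=\begin{pmatrix}e^{2\pi ir}&0\\0&e^{-2\pi ir}\end{pmatrix}.
\]

\noindent(ii) \textbf{Non-completely reducible case}: for some
$\mathcal{D}\in\mathbb{C}\cup\{\infty\}$,
\[
M_{1}=\pm\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
M_{2}=\pm\begin{pmatrix}1&0\\\mathcal{D}&1\end{pmatrix},
\]
where for $\mathcal{D}=\infty$ the lower left entries $1,\mathcal{D}$ are
replaced by $0,1$.\medskip

One calls $(r,s)$, respectively $\mathcal{D}$, the \textit{monodromy
data}.\medskip

\noindent\textbf{Question:} \textit{For which $T$ and $\tilde{B}$ do
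(\ref{GLE}) and (\ref{Lame}) have the same monodromy data?}\medskip

For $n=1$ the answer is the main theorem of Kuo, Liang and Wu.\medskip

\noindent\textbf{Theorem A.} (\cite[Theorem 1.1]{KLW}) \textit{Let $n=1$. A
pair $(r,s)$, or a value $\mathcal{D}$, occurs as the monodromy data of
(\ref{GLE}) for some $T$ if and only if it occurs as the monodromy data of
(\ref{Lame}) for some $\tilde{B}$. The parameters correspond under the
two-to-one map $T\mapsto\tilde{B}=T^{2}-2\wp(p)$.}\medskip

Their proof finds the elliptic solution of the second symmetric product of
(\ref{GLE}), computes the spectral polynomial, and locates the zeros of the
Baker--Akhiezer functions. Case (i) is then matched with the known theory of
(\ref{Lame}), and case (ii) is reached by a limit. Kuo and Liang later treated
every $n$.\medskip

\noindent\textbf{Theorem B.} (\cite[Theorems 1.4 and 2.4]{KL}) \textit{For all
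$n\geq1$ and $T\in\mathbb{C}$, equation (\ref{GLE}) is apparent, and its
monodromy is equivalent to that of (\ref{Lame}) with
$\tilde{B}=T^{2}-n(n+1)\wp(p)$.}\medskip

In \cite{KL}, apparentness comes from the Hermite--Halphen ansatz and a
dimension argument. The equivalence comes from the spectral curve, its
addition map, a rigidity theorem and a degeneration in $p$. From the resulting
formula for $\tilde{B}$, Kuo and Liang then obtain an invertible first-order
operator of Darboux type between the two equations. That operator is the
closest earlier work to Section \ref{System} below.

That no other value of $\tilde{B}$ has the same monodromy is a separate
result.\medskip

\noindent\textbf{Theorem C.} (\cite[Theorem 3.3]{LW},
\cite[Theorem 1.3(2)]{CKL3}) \textit{For fixed $n$ and $\tau$, the pair
$(M_{1}(\tilde{B}),M_{2}(\tilde{B}))$, taken up to a common conjugation,
determines $\tilde{B}$.}\medskip

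Lin and Wang proved this in case (i). For case (ii), Chen, Kuo and Lin use the
Painlev\'{e} VI equation.

We prove the following statement, which contains Theorems A, B and C, without
using any of them.

\begin{theorem}\label{Main}
Let $n\geq1$ and assume (\ref{Assumption}). Then (\ref{GLE}) is apparent for
every $T$, and for $T,\tilde{B}\in\mathbb{C}$ the following are equivalent.

(1) The parameters satisfy
\begin{equation}
\tilde{B}=T^{2}-n(n+1)\wp(p).\label{correspondence}
\end{equation}

(2) There are fundamental systems $U$ of (\ref{Lame}) and $Y$ of (\ref{GLE})
for which $M_{j}(\tilde{B})=M_{j}(p,T)$, $j=1,2$.

(3) There are fundamental systems for which
$M_{j}(\tilde{B})=\varepsilon_{j}M_{j}(p,T)$, $j=1,2$, with some signs
$\varepsilon_{1},\varepsilon_{2}\in\{\pm1\}$.
\end{theorem}

Theorem A is the case $n=1$ of the next corollary.

\begin{corollary}\label{Data}
Equations (\ref{Lame}) and (\ref{GLE}) have the same monodromy data, $(r,s)$
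or $\mathcal{D}$, if and only if (\ref{correspondence}) holds. Hence the two
families realize exactly the same data, and the correspondence
$T\mapsto\tilde{B}$ is two-to-one, ramified only at $T=0$.
\end{corollary}

\begin{remark}[Relation to earlier work]
Solving our system for one column gives a first-order operator
(\ref{operator}) between the two equations. The existence of such an operator
is due to \cite{KL}, and no priority is claimed for it. A direct verification
of that operator would also prove (1)$\Rightarrow$(3). The simplification here
consists of three points.
\begin{itemize}
\item One $2\times2$ identity, (\ref{identity}), yields both equations, the
formula (\ref{correspondence}) and apparentness. No theory of either equation
precedes it, and no intertwining relation or inverse has to be checked.

\item The signs are fixed by a formula for $\sqrt{\wp(z)-\wp(p)}$ that is
visibly periodic. The periodicity itself is \cite[Lemma 2.2]{CKL1}.

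\item The converse, including Theorem C, is reduced to one application of
Liouville's theorem, valid in cases (i) and (ii) alike.
\end{itemize}
Two classical ideas are used. Linking two second-order equations by
first-order relations goes back to Darboux \cite{Darboux}; see \cite{Suzko}
for a version with a weight, and \cite{SSIR} for the creation of apparent
singularities by differentiation. The determinant in Lemma \ref{uniqueness} is
adapted from the usual proof of Poincar\'{e}'s theorem \cite{Poincare} that a
projective structure on a given compact Riemann surface is determined by its
monodromy. In our setting that determinant has a pole, which we remove by
using the commutativity of the monodromy.
\end{remark}

\textbf{Organization of the Paper:}

\begin{itemize}
\item Section \ref{System}. We construct a doubly periodic matrix $A$ such
that $A'+A^{2}$ is diagonal, with the two potentials as its entries.

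\item Section \ref{Proofs}. We show that (\ref{Lame}) is determined by its
monodromy, and prove Theorem \ref{Main} and Corollary \ref{Data}.
\end{itemize}

\section{The First-Order System}\label{System}

Define the elliptic functions
\[
F(z):=n(n+1)\bigl(\wp(z)-\wp(p)\bigr),\qquad h(z):=\frac{F'(z)}{2F(z)}.
\]
Taking the logarithmic derivative of the classical formula
\cite[Chapter XX]{WW}
\begin{equation}
\wp(z)-\wp(p)=-\frac{\sigma(z+p)\sigma(z-p)}{\sigma(z)^{2}\sigma(p)^{2}},
\label{sigma}
\end{equation}
we get
\begin{equation}
2h(z)=\zeta(z+p)+\zeta(z-p)-2\zeta(z).\label{h}
\end{equation}

\begin{lemma}\label{potential}
The potential of (\ref{GLE}) is $q=F+(T+h)^{2}-h'$.
\end{lemma}

\begin{proof}
Subtract $F+T^{2}+2Th$ from both sides. By (\ref{B}) and (\ref{h}), the claim
becomes
\begin{align*}
h^{2}-h'={}&\tfrac{3}{4}\bigl(\wp(z+p)+\wp(z-p)+2\wp(p)\bigr)\\
&-\mu\bigl(\zeta(z+p)-\zeta(z-p)-2\zeta(p)\bigr).
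\end{align*}
Both sides are even elliptic functions, holomorphic away from $0,\pm p$. From
$h=F'/(2F)$ we have, at $p$ and at $0$ respectively,
\[
h=\frac{1}{2(z-p)}+\mu+O(z-p),\qquad h=-\frac{1}{z}-\wp(p)z+O(z^{3}).
\]
So both sides have the principal part
$\frac{3}{4}(z-p)^{-2}+\mu(z-p)^{-1}$ at $p$, and both are holomorphic at $0$
with the value $3\wp(p)$. By evenness their difference has no pole at $-p$
either. It is therefore constant, and it vanishes at $0$.
\end{proof}

\begin{lemma}\label{root}
There is a holomorphic, nowhere zero, $\Lambda_{\tau}$-periodic function $g$
on $\Omega$ with $g^{2}=F$ and $g'=hg$.
\end{lemma}

\begin{proof}
Integrating along the segment, put
\[
G(z):=\frac{1}{2}\int_{0}^{p}\bigl(\zeta(z+t)-\zeta(z-t)\bigr)\,dt,
\quad z\in\Omega.
\]
The integrand is holomorphic and $\Lambda_{\tau}$-periodic in $z\in\Omega$,
hence so is $G$. Differentiation under the integral sign and (\ref{h}) give
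$G'=h$. Thus $Fe^{-2G}$ is a nonzero constant $c^{2}$, and we take
$g:=ce^{G}$.
\end{proof}

Now define on $\Omega$ the holomorphic, $\Lambda_{\tau}$-periodic matrix
\[
A:=\begin{pmatrix}T&g\\g&-T-h\end{pmatrix}.
\]
By Lemmas \ref{potential} and \ref{root},
\begin{equation}
A'+A^{2}
=\begin{pmatrix}T^{2}+g^{2}&g'-hg\\g'-hg&g^{2}+(T+h)^{2}-h'\end{pmatrix}
=\begin{pmatrix}T^{2}+F&0\\0&q\end{pmatrix}.\label{identity}
\end{equation}
The entry $T^{2}+F$ is the potential of (\ref{Lame}) with $\tilde{B}$ given by
(\ref{correspondence}).

\section{Uniqueness and The Proofs}\label{Proofs}

\subsection{Uniqueness for the Classical Lam\'{e} Equation}

The following lemma is needed only for the implication (3)$\Rightarrow$(1).

\begin{lemma}\label{uniqueness}
Let $U$ and $V$ be fundamental systems of (\ref{Lame}) with parameters
$\tilde{B}_{0}$ and $\tilde{B}$. Suppose that
\[
U(z+\omega_{j})=M_{j}U(z),\quad V(z+\omega_{j})=\varepsilon_{j}M_{j}V(z),
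\quad j=1,2,
\]
where $\varepsilon_{j}\in\{\pm1\}$. Then $\tilde{B}_{0}=\tilde{B}$.
\end{lemma}

\begin{proof}
Expand $U$ and $V$ in the Frobenius bases at $0$:
\[
U=\varphi(z)\,a+O(z^{n+1}),\qquad V=\psi(z)\,b+O(z^{n+1}),
\]
where $a,b\in\mathbb{C}^{2}$ are constant and $\varphi,\psi=O(z^{-n})$ are
scalar functions.

Since $M_{1}M_{2}=M_{2}M_{1}$, some non-scalar matrix $K$ commutes with both:
take a non-scalar $M_{j}$ if there is one, and any non-scalar matrix
otherwise. The condition $\det(a,Cb)=0$ is a single linear equation for $C$,
so it has a solution $C\neq0$ in the two-dimensional span of $I$ and $K$. Put
\[
W(z):=\det\bigl(U(z),CV(z)\bigr).
\]
Then $W$ is holomorphic on $\mathbb{C}\setminus\Lambda_{\tau}$. It satisfies
$W(z+\omega_{j})=\varepsilon_{j}W(z)$, because $CM_{j}=M_{j}C$ and
$\det M_{j}=1$. Near $0$,
\[
W=\varphi\psi\det(a,Cb)+O(z)=O(z).
\]
So $W$ is entire and bounded with $W(0)=0$, and $W\equiv0$ by Liouville's
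theorem.

It follows that $CV=\lambda U$ for a meromorphic function $\lambda$. Here
$\lambda\not\equiv0$, because $C\neq0$ and the entries of $V$ are linearly
independent. Taking Wronskians gives
\[
\det C\cdot\det(V,V')=\lambda^{2}\det(U,U'),
\]
so $\lambda$ is constant. Hence $U=\lambda^{-1}CV$ solves both equations,
which forces $\tilde{B}_{0}=\tilde{B}$.
\end{proof}

\subsection{The Proofs}

\begin{proof}[Proof of Theorem \ref{Main}]
(1)$\Rightarrow$(2). Let $\Psi$ be the $2\times2$ matrix solution of
\[
\Psi'=\Psi A,\qquad\Psi(z_{0})=I,
\]
and let $U$ and $Y$ be its first and second columns. Since
$\Psi''=\Psi(A'+A^{2})$, the identity (\ref{identity}) says that $U$ solves
(\ref{Lame}) and $Y$ solves (\ref{GLE}). Column by column, the system reads
\[
U'=TU+gY,\qquad Y'=gU-(T+h)Y.
\]
Hence $\det(U,U')=-\det(Y,Y')=g\det\Psi\neq0$, so $U$ and $Y$ are fundamental
systems. As $A$ is periodic, continuation along $\ell_{j}$ gives
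\[
\Psi(z+\omega_{j})=M_{j}\Psi(z)
\]
with a constant matrix $M_{j}$. The first column of this equality says that
$M_{j}=M_{j}(\tilde{B})$, and the second that $M_{j}=M_{j}(p,T)$.\smallskip

\textit{Apparentness.} Given $T$, define $\tilde{B}$ by
(\ref{correspondence}). The construction above gives
\begin{equation}
Y=\frac{U'-TU}{g},\qquad g^{2}=F.\label{operator}
\end{equation}
Since $U$ and $F$ are meromorphic on $\mathbb{C}$, no logarithms occur in
$Y$.\smallskip

(2)$\Rightarrow$(3) is trivial.\smallskip

(3)$\Rightarrow$(1). Put $\tilde{B}_{0}:=T^{2}-n(n+1)\wp(p)$. By
(1)$\Rightarrow$(2) and a constant change of basis, the Lam\'{e} equation with
parameter $\tilde{B}_{0}$ has a fundamental system whose monodromy matrices
are the $M_{j}(p,T)$ appearing in (3). Lemma \ref{uniqueness} gives
$\tilde{B}=\tilde{B}_{0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Data}]
If (\ref{correspondence}) holds, then by (2) the two equations have the same
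normal form, and so the same data. Conversely, if they have the same data,
their normal forms agree up to the signs in case (ii). This is (3), so
(\ref{correspondence}) holds. Finally, $T\mapsto T^{2}-n(n+1)\wp(p)$ maps
$\mathbb{C}$ onto $\mathbb{C}$, and its fibres are the sets $\{T,-T\}$.
\end{proof}

\begin{remark}[Conventions]\label{signs}
(a) Replace $\ell_{j}$ by any path from $z_{0}$ to $z_{0}+\omega_{j}$ that
avoids $\{0,\pm p\}+\Lambda_{\tau}$. Along it $g$ continues to
$\varepsilon_{j}g$, with a sign $\varepsilon_{j}$ independent of $T$ and $n$.
By (\ref{operator}), $M_{j}(p,T)=\varepsilon_{j}M_{j}(\tilde{B})$ when
(\ref{correspondence}) holds. Thus (1)$\Leftrightarrow$(3) is true for every
choice of cycles. A detour around $p$ reverses $\varepsilon_{j}$, so (2), like
Theorem A, requires a convention. In the proof of
\cite[Proposition 5.4]{KLW}, the function $\sqrt{\sigma(z+p)\sigma(z-p)}$ is
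given the same transformation law as $\sigma(z)$. By (\ref{sigma}) this means
$\varepsilon_{1}=\varepsilon_{2}=1$, which is the convention used here.

(b) By Corollary \ref{Data}, $T$ and $-T$ have the same $\mathcal{D}$. This is
consistent with the symmetry $z\mapsto-z$, which inverts both matrices and so
preserves the ratio of their lower left entries. With the normal form (ii),
the relation $\mathcal{D}(-T)=-\mathcal{D}(T)$ in the introduction of
\cite{KLW} should therefore carry a plus sign.
\end{remark}

\end{document}
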